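\documentclass[aps,pra,twocolumn,amssymb]{revtex4-1}
\usepackage{amsmath}

\begin{document}
\title{Mass asymmetry and Feshbach resonances in potassium mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reexamine the test of the Born-Oppenheimer approximation provided by the 20 known Feshbach resonances of $^{39}$K--$^{41}$K mixtures. The best available potentials describe them with a correction specific to heteronuclear pairs. We map any neutral mixed-isotope dimer exactly onto the homonuclear dimer of equal atomic reduced mass, plus a remainder free of the nuclear momentum. The scale of this remainder is more than five orders of magnitude below the fitted correction. We then derive a closed formula for the response of a resonance to the singlet potential, and use it to update the potentials without a heteronuclear term. Calibration on two homonuclear resonances lowers $\chi^2$ from 223 to 23 for 32 resonances of three isotopic pairs. For three broad $^{39}$K resonances left out of the calibration, the rms error falls from 0.19~G to 0.04~G. Six $^{39}$K--$^{41}$K poles are predicted to lie about 0.15~G below their current calculated values.
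\end{abstract}

\maketitle

\section{Introduction}

Experiments with ultracold atoms set their interactions by means of Feshbach resonances \cite{Chin}, and depend on model potentials to convert a magnetic field into a scattering length. In the Born-Oppenheimer (BO) approximation, one singlet and one triplet potential serve all isotopes of an element. Isotopic mixtures therefore rely on this approximation and also put it to the test.

Potassium is a well documented case. Tanzi \emph{et al.}\ \cite{Tanzi} located 20 resonances of $^{39}$K--$^{41}$K. They found agreement with coupled channels (CC) calculations on the mass scaled potentials of Ref.~\cite{Falke}, within a model uncertainty of about 0.3~G, and left a finer test open. Tiemann \emph{et al.}\ \cite{Tiemann} carried it out with a global fit. Their preferred model includes a singlet correction proportional to the squared mass asymmetry, which they attributed to the gerade-ungerade coupling known from HD \cite{VanVleck}. To our knowledge this remains the best model covering all potassium isotopes. However, Etrych \emph{et al.}\ \cite{Etrych} later measured the broad high-field resonances of $^{39}$K with uncertainties down to 0.01~G, and found them about 0.2~G above its predictions.

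Mass asymmetry has been studied most closely in hydrogen. Transformations that move it from the kinetic to the potential energy were introduced for HD$^+$ \cite{Moss} and for HD \cite{Pachucki,Komasa}. The latter treatment, carried to second order for two electrons, is the closest precedent of ours. The role of atomic masses in effective nuclear Hamiltonians is discussed in Refs.~\cite{Watson,Lutz}.

Here we carry the transformation of Ref.~\cite{Pachucki} to all orders and to any nuclear charge. The result implies that mass asymmetry is negligible for potassium resonances, so that $^{39}$K--$^{41}$K must have almost the same potentials as $^{40}$K--$^{40}$K. We then build a model that obeys this constraint and corrects the $^{39}$K positions. We report no new measurement or CC calculation. All numbers follow from the formulas below and from published tables.

Section~\ref{sec:input} collects the input data, and Section~\ref{sec:asym} treats the mass asymmetry. The response formula is derived in Section~\ref{sec:resp}. It is applied to single isotopes in Section~\ref{sec:homo} and to $^{39}$K--$^{41}$K in Section~\ref{sec:mix}. Section~\ref{sec:concl} concludes.

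\section{Reference potentials\label{sec:input}}

We use atomic units, and take numerical data from the arXiv versions of Refs.~\cite{Tanzi,Tiemann,Etrych,Shkedrov}. In Ref.~\cite{Tiemann} each potential is written as
\begin{equation}
V=V_{\rm BO}\left[1+b_{\rm gen}\left(1-\frac{\mu_{\rm ref}}{\mu}\right)+b_{\rm asym}\kappa^2\right].
\label{eq:tiemann}
\end{equation}
Here $\mu$ is the atomic reduced mass, $\mu_{\rm ref}$ is its value for $^{39}$K$_2$, and $\kappa$ is the difference of the two masses divided by their sum. Model 2 of that work has $b_{\rm asym}=0$. Model 3, the preferred one, has $b_{\rm asym}=0.0057$ for the singlet and a negligible value for the triplet.

For $^{39}$K--$^{41}$K one has $\kappa^2=\kappa_0^2=6.25\times10^{-4}$, so the last term deepens the singlet by a fraction
\begin{equation}
\eta_0=3.56\times10^{-6}.
\end{equation}
This amounts to 475~MHz at the bottom of the well, whose depth is 4451~cm$^{-1}$. We take $\eta_0$ as our unit, and describe changes of the model 3 singlet by $V_S\to(1+y\eta_0)V_S$.

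The effect on the singlet scattering length follows from the formula $a_S=\bar a[1-\tan(\Phi-\pi/8)]$ \cite{Gribakin}. In it, $\Phi=\int\sqrt{-2\mu V_S}\,dR$ is the zero-energy phase and $\bar a\propto\mu^{1/4}$ is the mean scattering length, equal to $61.77\,a_0$ for $^{39}$K$_2$. The rescaling changes $\Phi$ by $y\eta_0\Phi/2$, while the change of $\bar a$ is negligible. Hence
\begin{equation}
\delta a_S=-\gamma y,\qquad
\gamma=\frac{\eta_0\Phi}{2}\left[\bar a+\frac{(a_S-\bar a)^2}{\bar a}\right].
\label{eq:gamma}
\end{equation}
The last singlet level of $^{41}$K$_2$ is $v=87$ \cite{Tiemann}, so for this pair $\Phi=(v+5/8)\pi+\mathrm{arccot}(a_S/\bar a-1)=276.5$. The other phases follow from $\Phi\propto\sqrt\mu$. Table~\ref{tab:pairs} lists the results.

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{lrrrrrrr}
Pair & $\bar a$ & $\Phi$ & $a_S^{(3)}$ & $a_T^{(3)}$ & $\gamma$ & $y$ & $a_S^{\rm new}$\\
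\hline
$^{39}$K--$^{39}$K & 61.77 & 269.7 & 138.759 & $-33.413$ & 0.0758 & 0.96 & 138.686\\
$^{39}$K--$^{40}$K & 61.96 & 271.4 & $-2.707$ & $-2026$ & 0.0626 & 0.33 & $-2.727$\\
$^{39}$K--$^{41}$K & 62.15 & 273.0 & 113.036 & 176.688 & 0.0505 & $-0.77$ & 113.075\\
$^{40}$K--$^{40}$K & 62.16 & 273.1 & 104.410 & 169.288 & 0.0442 & 0.21 & 104.401\\
$^{40}$K--$^{41}$K & 62.35 & 274.8 & $-54.479$ & 97.186 & 0.1377 & $-0.39$ & $-54.425$\\
$^{41}$K--$^{41}$K & 62.54 & 276.5 & 85.409 & 60.317 & 0.0349 & $-0.50$ & 85.426\\
\end{tabular}
\end{ruledtabular}
\caption{Parameters of the six pairs, with lengths in $a_0$. The superscript (3) denotes model 3 of Ref.~\cite{Tiemann}, whose singlet scattering lengths carry uncertainties of about $0.02\,a_0$. The coefficient $\gamma$ is defined in Eq.~(\ref{eq:gamma}). The last two columns give the update of Section~\ref{sec:homo}.}
\label{tab:pairs}
\end{table*}

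\section{Mass asymmetry\label{sec:asym}}

\paragraph*{Exact transformation.}
Consider two nuclei of equal charge $Z$ and masses $M_A$, $M_B$, together with $2Z$ electrons. Write
\begin{equation}
1/M_A=x+\lambda,\qquad 1/M_B=x-\lambda .
\end{equation}
Let $\mathbf R$ be the internuclear vector and $\mathbf r_i$ the electron positions measured from the midpoint of the nuclei. Their conjugate momenta are $\mathbf P$ and $\mathbf p_i$. We set $\mathbf D=\sum_i\mathbf r_i$ and $\boldsymbol\Pi=\sum_i\mathbf p_i$.

At zero total momentum the nuclear momenta are $\pm\mathbf P-\boldsymbol\Pi/2$. The full nonrelativistic Hamiltonian is therefore
\begin{align}
H(x,\lambda)={}&xP^2+\frac x4\Pi^2-\lambda\,\mathbf P\cdot\boldsymbol\Pi\nonumber\\
&+\frac12\sum_ip_i^2+V_C(\mathbf R,\mathbf r),
\label{eq:H}
\end{align}
where $V_C$ is the total Coulomb energy. The term proportional to $\lambda$ is the gerade-ungerade coupling.

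Define $(U\psi)(\mathbf R,\mathbf r)=\psi(\mathbf R+c\mathbf D,\mathbf r)$ for a real constant $c$. This change of variables has unit Jacobian, so $U$ is unitary. It commutes with electron permutations and with $\mathbf P$, and
\begin{gather}
U^\dagger\mathbf p_iU=\mathbf p_i+c\mathbf P,\qquad
U^\dagger\boldsymbol\Pi U=\boldsymbol\Pi+2Zc\mathbf P,\nonumber\\
U^\dagger\mathbf RU=\mathbf R-c\mathbf D .
\end{gather}
After substitution in Eq.~(\ref{eq:H}), the coefficient of $\mathbf P\cdot\boldsymbol\Pi$ is $c(1+Zx)-\lambda$. It vanishes for
\begin{equation}
c=\frac{\lambda}{1+Zx}.
\end{equation}
The coefficient of $P^2$ then becomes
\begin{equation}
\tilde x=x+Zc^2(1+Zx)-2Zc\lambda=x-Zc\lambda .
\label{eq:xt}
\end{equation}
Collecting the remaining terms, we obtain
\begin{gather}
U^\dagger H(x,\lambda)U=H(\tilde x,0)+K,\label{eq:twin}\\
K=\frac{Zc\lambda}{4}\Pi^2+V_C(\mathbf R-c\mathbf D,\mathbf r)-V_C(\mathbf R,\mathbf r).\nonumber
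\end{gather}
The operator $H(\tilde x,0)$ describes a homonuclear molecule with nuclear masses $\tilde M=1/\tilde x$, which we call the twin.

To identify the twin, note that Eq.~(\ref{eq:xt}) gives
\begin{align}
\frac{2}{1+Z\tilde x}&=\frac{2(1+Zx)}{(1+Zx)^2-Z^2\lambda^2}\nonumber\\
&=\frac{1}{1+Z/M_A}+\frac{1}{1+Z/M_B}.
\end{align}
Since $1/(1+Z/M)=1-Z/(M+Z)$, this is equivalent to
\begin{equation}
\frac{2}{\tilde M+Z}=\frac1{M_A+Z}+\frac1{M_B+Z}=\frac1\mu .
\label{eq:mass}
\end{equation}
The twin thus has the same \emph{atomic} reduced mass as the mixed dimer, and the remainder $K$ does not contain $\mathbf P$. Equations~(\ref{eq:twin}) and (\ref{eq:mass}) are exact for all masses and all $Z$.

\paragraph*{Effect on the potentials.}
The reflection $\mathbf r_i\to-\mathbf r_i$ leaves $V_C(\mathbf R,\mathbf r)$ invariant, because the nuclear charges are equal. It reverses $\mathbf D$, so the part of $K$ linear in $\lambda$ has zero expectation value in a BO state.

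Moreover, $K$ conserves the electron spin. It cannot mix $X^1\Sigma_g^+$ with $a^3\Sigma_u^+$, even where they become degenerate. Each is coupled only to excited states of its own multiplicity, which remain separated from it by an electronic gap up to dissociation. Nondegenerate perturbation theory therefore applies, unlike in HD$^+$.

With $F=\mathbf D\cdot\nabla_RV_C$, the leading change of the potential is $\lambda^2W(R)$, where
\begin{align}
W(R)={}&\frac Z4\langle\Pi^2\rangle+\frac12\left\langle(\mathbf D\cdot\nabla_R)^2V_C\right\rangle\nonumber\\
&-\sum_{n\ne0}\frac{|\langle n|F|0\rangle|^2}{E_n-E_0}.
\label{eq:W}
\end{align}
The states and energies are those of clamped nuclei, and the sum includes the continuum. Thus $W$ is independent of the masses. Cross terms between $K$ and the nonadiabatic couplings of the twin carry further powers of the nuclear velocity, which is of order $x^{1/2}$.

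This gains a full power of the electron-to-nucleus mass ratio. Taken to second order, the coupling in Eq.~(\ref{eq:H}) gives a term of order $\lambda^2P^2$. As $|\lambda|\simeq|\kappa|x$ and $xP^2$ is the kinetic energy, one would expect $b_{\rm asym}=O(x)$. Equation~(\ref{eq:mass}) shows that atomic masses already account for this term in full. What remains is $b_{\rm asym}=O(x^2)$, with $x^2\simeq2\times10^{-10}$ for potassium.

\paragraph*{Size for $^{39}$K--$^{41}$K.}
The nuclear masses $M_A=71\,008$ and $M_B=74\,650$ give $\lambda^2=1.18\times10^{-13}$. One hartree of $W$ therefore shifts the potential by 0.78~kHz. The constant $W(\infty)$ only moves the dissociation threshold. To supply the fitted 475~MHz, one would need
\begin{equation}
W(\infty)-W(R_e)\simeq6\times10^5\ \text{hartree}
\end{equation}
at the equilibrium distance $R_e$. This is 500 times the total electronic energy of K$_2$, and it would have to arise from the valence bond alone. Equivalently, if $W(R)-W(\infty)=wV_S(R)$ as in Eq.~(\ref{eq:tiemann}), the fit requires $w=\eta_0/\lambda^2=3\times10^7$.

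We have not evaluated Eq.~(\ref{eq:W}), but a simple model indicates the size of $w$. Give each atom one excitation frequency $\propto g^{-1}$ and a polarizability $\propto g^3$, where $g=1+1/M$ describes the normal mass shift. London's formula then gives $C_6\propto(g_Ag_B)^3/(g_A+g_B)$. By Eq.~(\ref{eq:xt}), the ratio to the twin is $1+(5Z-3)\lambda^2$, so that $w=92$.

We find below that $y=1$ moves the $^{39}$K--$^{41}$K resonances by up to 0.2~G. The value $w=92$ thus corresponds to shifts below $10^{-6}$~G. Even if $W$ varied by the entire electronic energy of the molecule ($w=6\times10^4$), the shifts would stay below 0.5~mG. Our only assumption on $W$ is that it does not greatly exceed this allowance. It follows that gerade-ungerade coupling does not explain the fitted $b_{\rm asym}$.

Finite nuclear size lies outside Eq.~(\ref{eq:H}) and need not scale with $\mu$ \cite{Lutz}. The whole atomic field shift between these isotopes is, however, only of order 10~MHz \cite{Martensson}, or 2\% of the fitted term. We neglect it, and take the corrections to the potentials to depend on $\mu$ alone. The reduced masses of $^{39}$K--$^{41}$K and $^{40}$K--$^{40}$K differ by 0.066\%, so the second pair is nearly the twin of the first. Their different hyperfine structures are treated explicitly in the CC equations.

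\section{Response of a resonance\label{sec:resp}}

To transfer information between isotopes we need the displacement of a pole under a change of $V_S$. Let $|o\rangle$ be the lowest spin channel with total projection $M_F$. It is an eigenstate of the hyperfine and Zeeman Hamiltonian $h_{\rm sp}$, with energy $\epsilon_o$. At threshold the $s$-wave equations read
\begin{equation}
\frac{u''}{2\mu}=\left[V_T+(V_S-V_T)\mathcal P_S+h_{\rm sp}-\epsilon_o\right]u,
\label{eq:cc}
\end{equation}
where $\mathcal P_S$ is the singlet projector and $u\to(R-a)|o\rangle$ at large $R$. Let $v_{S,T}\to R-a_{S,T}$ be the regular zero-energy solutions of the two uncoupled potentials.

Projecting Eq.~(\ref{eq:cc}) on $|o\rangle$, with $u_o=\langle o|u\rangle$, gives
\begin{equation}
(v_Tu_o'-v_T'u_o)'=2\mu v_T(V_S-V_T)\langle o|\mathcal P_Su\rangle .
\end{equation}
The Wronskian vanishes at the origin and tends to $a-a_T$. Integrating, and repeating the argument for $v_S$, we find
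\begin{align}
a-a_T&=2\mu\int v_T(V_S-V_T)\langle o|\mathcal P_Su\rangle\,dR,\label{eq:w1}\\
a_S-a_T&=2\mu\int v_T(V_S-V_T)v_S\,dR.\label{eq:w2}
\end{align}
In the same way, the Wronskians of perturbed and unperturbed solutions give, to first order in $\delta V_S$,
\begin{align}
\delta a&=2\mu\int\delta V_S\,\|\mathcal P_Su\|^2dR,\label{eq:w3}\\
\delta a_S&=2\mu\int\delta V_S\,v_S^2\,dR.\label{eq:w4}
\end{align}

We now make the standard approximation of frame transformation theory \cite{Burke,Hanna}, and neglect $h_{\rm sp}-\epsilon_o$ at the short distances that dominate these integrals. The atoms cross the region $R<20\,a_0$ in about 2~ps, during which spin energies of 2~GHz contribute a phase of about 0.02~rad. There we may write $\mathcal P_Su=v_S(R)|A\rangle$, with a constant singlet spin vector $|A\rangle$. Equations~(\ref{eq:w1})--(\ref{eq:w4}) reduce to
\begin{equation}
a-a_T=\langle o|A\rangle(a_S-a_T),\qquad\delta a=\langle A|A\rangle\,\delta a_S .
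\end{equation}

Let $p=\langle o|\mathcal P_S|o\rangle$ be the singlet fraction of the entrance channel. The Cauchy-Schwarz inequality gives $|\langle o|A\rangle|^2\le p\langle A|A\rangle$, and hence
\begin{equation}
\frac{\partial a}{\partial a_S}\ge\frac{(a-a_T)^2}{p\,(a_S-a_T)^2}.
\label{eq:da}
\end{equation}
Equality holds whenever there is only one singlet spin state with the given $M_F$.

Near a pole $a\simeq-a_{\rm bg}\Delta/(B-B_0)$, so the most singular part of $\delta a$ is $-a_{\rm bg}\Delta\,\delta B_0/(B-B_0)^2$. Comparing with Eq.~(\ref{eq:da}) and using Eq.~(\ref{eq:gamma}), we obtain
\begin{equation}
s\equiv\frac{\partial B_0}{\partial y}=\frac{\gamma\,a_{\rm bg}\Delta}{p\,(a_S-a_T)^2}.
\label{eq:s}
\end{equation}
With several singlet states, the right-hand side gives the sign of $s$ and a lower bound on $|s|$. No closed-channel energy or magnetic moment is needed, however many channels are coupled. Related links between widths and shifts are known in two-channel models \cite{Naidon}.

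\paragraph*{Singlet fractions.}
In $s$-wave collisions the electronic singlet requires antisymmetric nuclear spins for identical bosons, and symmetric ones for identical fermions. There is therefore a single singlet state for $M_F=\pm1,\pm2$ in $^{39}$K$_2$ and $^{41}$K$_2$, and for $M_F=-8$ in $^{40}$K$_2$. The same holds for $M_F=\pm3$ in $^{39}$K--$^{41}$K.

In the state $|1,m\rangle$ of $^{39}$K, the electron spin points up with the Breit-Rabi probability
\begin{equation}
q_m=\frac12\left[1-\frac{z+m/2}{\sqrt{1+mz+z^2}}\right],\quad z=\frac{B}{164.74~\text{G}} .
\end{equation}
A component of $|o\rangle$ with opposite electron spins is half singlet. The exception is a component of identical atoms with equal nuclear projections, which is pure triplet for bosons and pure singlet for fermions. This gives
\begin{equation}
p=\begin{cases}
q_m(1-q_m), & |1,m\rangle+|1,m\rangle,\\
q_{m-1}(1-q_m)/2, & |1,m\rangle+|1,m-1\rangle,\\
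q_{-1}/2, & |1,-1\rangle+{}^{41}\text{K}\,|2,-2\rangle .
\end{cases}
\end{equation}
For the two lowest states of $^{40}$K, with $z=B/458.85$~G,
\begin{equation}
p=\frac12\left[1-\frac{z+7/9}{\sqrt{1+14z/9+z^2}}\right].
\end{equation}

\section{$^{39}$K and $^{40}$K spin mixtures\label{sec:homo}}

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{lrrrrrrr}
Entrance channel & $B_0^{\rm exp}$ [G] & $B_0^{(3)}$ [G] & $a_{\rm bg}\Delta$ [$a_0$G] & $p$ & $s$ [G] & $r^{(3)}$ [G] & $r^{\rm new}$ [G]\\
\hline
$^{39}$K $|1,1\rangle+|1,1\rangle$ $^*$ & 402.74(1) & 402.554 & 1514 & 0.01992 & 0.194 & 0.186 & 0\\
$^{39}$K $|1,1\rangle+|1,0\rangle$ & 445.42(3) & 445.293 & 1140 & 0.01526 & 0.191 & 0.127 & $-0.056$\\
$^{39}$K $|1,0\rangle+|1,-1\rangle$ & 526.21(5) & 525.995 & 876.8 & 0.01173 & 0.191 & 0.215 & 0.032\\
$^{39}$K $|1,-1\rangle+|1,-1\rangle$ & 561.14(2) & 560.935 & 1611 & 0.02041 & 0.202 & 0.205 & 0.012\\
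\hline
$^{39}$K $|1,1\rangle+|1,1\rangle$ & 25.91(6) & 25.879 & 15.39 & 0.1587 & 0.000 & 0.031 & 0.031\\
 & 752.3(1) & 752.255 & 14.01 & 0.00710 & 0.005 & 0.045 & 0.040\\
$^{39}$K $|1,1\rangle+|1,0\rangle$ & 25.81(6) & 25.785 & 47.53 & 0.1695 & 0.001 & 0.025 & 0.024\\
 & 39.81(6) & 39.835 & 84.47 & 0.1578 & 0.001 & $-0.025$ & $-0.026$\\
$^{39}$K $|1,0\rangle+|1,-1\rangle$ & 113.76(1) & 113.768 & 755.7 & 0.1539 & 0.013 & $-0.008$ & $-0.020$\\
$^{39}$K $|1,-1\rangle+|1,-1\rangle$ & 33.5820(14) & 33.568 & $-1073$ & 0.2238 & $-0.012$ & 0.014 & 0.026\\
 & 162.36(2) & 162.347 & 711.3 & 0.1902 & 0.010 & 0.013 & 0.004\\
\hline
$^{40}$K $|\frac92,-\frac92\rangle+|\frac92,-\frac72\rangle$ $^*$ & 202.14(1) & 202.095 & 1137 & 0.05566 & 0.215 & 0.045 & 0\\
\end{tabular}
\end{ruledtabular}
\caption{Homonuclear resonances with one singlet spin state. The $^{39}$K rows comprise all resonances with $M_F\ne0$ listed in Ref.~\cite{Etrych}, including measurements from Refs.~\cite{Tanzi,DErrico,Chapurin}, with the model 3 positions and strengths computed there. For $^{40}$K the measured position and strength are from Ref.~\cite{Shkedrov}, and $B_0^{(3)}$ is from Ref.~\cite{Tiemann}. The response $s$ is Eq.~(\ref{eq:s}). The residuals are $r^{(3)}=B_0^{\rm exp}-B_0^{(3)}$ and $r^{\rm new}=r^{(3)}-sy$. Asterisks mark the two calibration points.}
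\label{tab:homo}
\end{table*}

Table~\ref{tab:homo} applies Eq.~(\ref{eq:s}) to twelve homonuclear resonances. Those of $^{39}$K fall into two groups. The four that model 3 misses by 0.13--0.22~G all have $s\simeq0.2$~G. The seven that it reproduces to 0.05~G all have $|s|\le0.013$~G. A single error in the singlet phase accounts for this pattern.

\paragraph*{Calibration.}
The resonances at 402.74~G and 202.14~G give, respectively,
\begin{equation}
y_{39}=0.96(9),\qquad y_{40}=0.21(8).
\end{equation}
Here and in all values of $\chi^2$ we add 0.015~G in quadrature to the experimental errors. This is the largest difference between the two published evaluations of model 3 \cite{Tiemann,Etrych} for the resonances of Table~\ref{tab:homo}.

Following Section~\ref{sec:asym}, we remove the asymmetry term and keep a correction linear in $1/\mu$. For any pair,
\begin{equation}
y=y_{39}+(y_{40}-y_{39})\frac{1-\mu_{\rm ref}/\mu}{0.02503}-\frac{\kappa^2}{\kappa_0^2},
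\label{eq:y}
\end{equation}
where 0.02503 is the value of the numerator for $^{40}$K$_2$. Equivalently, one sets $b_{\rm asym}=0$ in model 3 and multiplies its singlet potential by
\begin{equation}
1+3.41\times10^{-6}-1.06\times10^{-4}\left(1-\frac{\mu_{\rm ref}}{\mu}\right).
\label{eq:new}
\end{equation}
The triplet is unchanged. Table~\ref{tab:pairs} gives the resulting $a_S$.

These coefficients are effective parameters, and the mass-dependent one may absorb errors in the long-range potential. By Section~\ref{sec:resp}, any short-range change with the same $\delta a_S$ is equivalent near threshold, for instance an adjustment of the inner wall \cite{Julienne}. We have not tested Eq.~(\ref{eq:new}) against deeply bound levels.

\paragraph*{Independent tests.}
The resonances at 445, 526 and 561~G did not enter the calibration. Their rms residual falls from 0.19~G to 0.04~G. For all eleven $^{39}$K resonances, $\chi^2$ falls from 207 to 8.3.

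The $|1,0\rangle+|1,0\rangle$ resonance at 472.33(1)~G involves two singlet states and provides a one-sided test. With $a_{\rm bg}\Delta=1997\,a_0$G \cite{Etrych} and $p=0.02714$, Eq.~(\ref{eq:s}) requires an upward shift of at least 0.18~G. The measured pole lies 0.21~G above model 3.

The update has little effect on the other homonuclear data. For the two $^{41}$K resonances near 51~G, the strengths of Ref.~\cite{Tanzi} give shifts below 0.01~G. Taking $s\simeq0.2$~G as typical of singlet-dominated poles, we estimate shifts of about $+0.05$~G for the other $^{40}$K resonances in Ref.~\cite{Tiemann}, and $-0.1$~G for the high-field $^{41}$K ones. Neither exceeds the corresponding experimental errors.

Two discrepancies in $^{39}$K become larger. First, the residual at 33.58~G grows from 0.014~G to 0.026~G. We have not adjusted the triplet to remove it, since this resonance can be strongly shifted by trap light \cite{Zaheer}. Second, Eq.~(\ref{eq:da}) moves the zero crossings of $a$ upward, by about 0.2~G for those at 350 and 505~G. This is the right direction for the crossings measured at 490 and 505~G, but the wrong one at 350 and 393~G, where model 3 is already 0.3--0.4~G too high \cite{Etrych}. Our values of $\chi^2$ concern pole positions only.

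\section{$^{39}$K--$^{41}$K mixtures\label{sec:mix}}

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{rrrrr}
$M_F$ & $B_0^{\rm exp}$ [G] & $B_0^{(3)}$ [G] & $d$ [G] & $B_0^{\rm new}$ [G]\\
\hline
3 & 341.5(2) & 341.399 & $-0.004$ & 341.402\\
 & 353.8(3) & 353.777 & $-0.006$ & 353.782\\
\hline
2 & 139.27(4) & 139.286 & $-0.004$ & 139.289\\
 & 146.24(7) & 146.296 & $-0.001$ & 146.297\\
 & 338.12(7) & 338.096 & 0.008 & 338.089\\
 & 500.2(3) & 500.149 & 0.191 & 499.989\\
 & 518.4(1) & 518.524 & 0.173 & 518.379\\
\hline
1 & 88.2(1) & 88.360 & 0.003 & 88.357\\
 & 160.05(6) & 160.013 & $-0.003$ & 160.016\\
 & 165.80(5) & 165.815 & $-0.001$ & 165.816\\
 & 344.4(1) & 344.347 & 0.020 & 344.330\\
 & 522.6(2) & 522.572 & 0.189 & 522.413\\
 & 553.1(1) & 553.031 & 0.160 & 552.897\\
\hline
0 & 189.88(5) & 189.879 & $-0.001$ & 189.880\\
 & 348.4(1) & 348.324 & 0.034 & 348.295\\
 & 384.91(7) & 384.861 & 0.000 & 384.861\\
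 & 553.5(2) & 553.456 & 0.179 & 553.306\\
\hline
$-1$ & 228.88(8) & 228.915 & $-0.001$ & 228.916\\
$-2$ & 149.84(6) & 149.758 & 0.001 & 149.757\\
$-3$ & 649.6(6) & 649.257 & 0.192 & 649.096\\
\end{tabular}
\end{ruledtabular}
\caption{The 20 resonances of Ref.~\cite{Tanzi}, each in the lowest channel of the given $M_F$. The values of $B_0^{(3)}$ and $d=B_0^{(3)}-B_0^{(2)}$ follow from Table~I of Ref.~\cite{Tiemann}. The last column is Eq.~(\ref{eq:pred}); its uncertainty is discussed in the text.}
\label{tab:mix}
\end{table}

For the isotopic mixture, Eq.~(\ref{eq:y}) gives $y=-0.77(8)$ with no further adjustment. Most of its channels contain several singlet states, so we take their responses from the published CC results. Let $d$ be the displacement of a pole from model 2 to model 3, listed in Table~\ref{tab:mix}.

Between these two fits, the 402~G pole of $^{39}$K moves by 0.027~G and the 202~G pole of $^{40}$K by $-0.019$~G \cite{Tiemann}. The corresponding changes in $y$ are 0.14 and $-0.09$, which interpolate to $-0.08$ at the reduced mass of the mixture. Adding the asymmetry term gives a net change of 0.92, so $s\simeq d/0.92$. The other refitted parameters have little effect, since all poles below 300~G move by less than 0.01~G.

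This provides a check of Section~\ref{sec:resp}. For the resonance at 649~G, $a_{\rm bg}\Delta=118.6\,a_0$G \cite{Tanzi} and $p=0.00756$, so Eq.~(\ref{eq:s}) gives $s=0.195$~G. The CC results give $0.192/0.92=0.209$~G. The two agree to 7\%.

The updated positions are
\begin{equation}
B_0^{\rm new}=B_0^{(3)}+sy=B_0^{(3)}-0.84\,d .
\label{eq:pred}
\end{equation}
The six poles above 490~G move down by 0.13--0.16~G, and the others by less than 0.03~G. The calibration and the response together contribute an uncertainty of about 0.02~G to these six. This comes on top of errors inherited from the triplet and long-range parameters of model 3. Using the older $^{40}$K position of 202.20(2)~G \cite{Gaebler} would raise them by 0.05--0.06~G.

Conversely, the singlet potential that model 3 assigns to $^{39}$K--$^{41}$K would place the $^{40}$K pole at $202.095+0.215=202.31$~G. Both measurements exclude this value. Once the two pairs must share their potentials, the model 3 positions of the six poles are therefore too high.

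\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lrrr}
Pair & Resonances & Model 3 & This work\\
\hline
$^{39}$K--$^{39}$K & 11 & 207 & 8.3\\
$^{40}$K--$^{40}$K & 1 & 6.2 & 0\\
$^{39}$K--$^{41}$K & 20 & 9.7 & 15.2\\
\hline
Total & 32 & 223 & 23\\
\end{tabular}
\end{ruledtabular}
\caption{Values of $\chi^2$ for the resonances of Tables~\ref{tab:homo} and \ref{tab:mix}. Two of the 32 positions were used for our calibration. Model 3 was not fitted to the measurements of Refs.~\cite{Etrych,Shkedrov,Chapurin}.}
\label{tab:chi}
\end{table}

Table~\ref{tab:chi} summarizes the comparison with experiment. For the 20 mixture resonances we find $\chi^2=15.2$, against 57 for the CC positions of Ref.~\cite{Tanzi} and 9.7 for model 3. These data alone thus retain a mild preference ($2.3\sigma$) for a free asymmetry parameter, but are described within their quoted errors without one. The measured values are centers of loss features. Binding energy spectroscopy of any of the six poles, at the 0.01~G precision reached for $^{39}$K, would test our prediction directly.

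\section{Conclusions\label{sec:concl}}

We have shown that a neutral mixed-isotope dimer is unitarily equivalent to the homonuclear dimer of the same atomic reduced mass, up to a remainder that does not involve the nuclear momentum. For $^{39}$K--$^{41}$K this remainder moves the resonances by less than 1~mG, unless the mass-independent function $W$ varies by more than the total electronic energy of the molecule. The heteronuclear correction previously inferred from these resonances should therefore not be attributed to mass asymmetry.

A closed formula for the singlet response of a pole then allowed us to update the potassium model without that correction. The update lowers $\chi^2$ almost tenfold for 32 resonances and yields revised singlet scattering lengths for all six pairs. It is a first-order correction to published CC results, and the remaining disagreement with two $^{39}$K zero crossings calls for a full refit with $b_{\rm asym}=0$. The same identity applies to other elements. For $^6$Li--$^7$Li it supports averaging the two homonuclear corrections, as done in Ref.~\cite{Zhang}, up to a remainder of 0.28~MHz per hartree of $W$.

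\end{document}
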